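\documentclass[oribibl,orivec]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\title{\texorpdfstring{Vertex Colourings Suffice for\\Two-Prime Canonisation}{Vertex Colourings Suffice for Two-Prime Canonisation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Vertex Colourings Suffice for Two-Prime Canonisation}
\institute{}

\spnewtheorem*{namedtheorem}{Theorem}{\bfseries}{\itshape}
\spnewtheorem*{namedlemma}{Lemma}{\bfseries}{\itshape}
\spnewtheorem*{namedcorollary}{Corollary}{\bfseries}{\itshape}
\spnewtheorem*{namedproposition}{Proposition}{\bfseries}{\itshape}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\ModP}{\mathrm{Mod}_p\mathrm P}
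\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\begin{document}
\maketitle
\raggedbottom
\begin{abstract}
Goenka and Thakkar defined a canonical copy of every finite graph in
fixed-point logic with quantifiers that count relations modulo two
distinct primes. Their formula counts relations on pairs of vertices.
We prove that it is enough to count vertex colourings, given ordinary
counting of vertices, which their logic can define. This holds for
relational structures of every fixed arity. With matching lower bounds,
it determines which fragments of their logic canonise all graphs. Two
primes are needed, and the least number of vertex arguments in a counted
relation is one with ordinary counting and two without it. The upper
bound rests on a structure theorem. Colour a graph by the orbits of a
Sylow \(p\)-subgroup of its automorphism group, repeat on the coloured
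graph with a second prime \(q\), and continue alternately. After \(34\)
rounds, for every graph and every pair of primes, three-variable counting
logic identifies the coloured graph. Two variables do not suffice after
any fixed number of rounds. The proof uses the classification of finite
simple groups.
\end{abstract}

\section{Introduction}

A five-cycle can be numbered consecutively in ten ways, and ten vanishes
modulo both two and five. The same numberings can be counted in two steps.
There are five ways to colour the cycle by distance from a starting vertex,
and five is odd. Each colouring comes from two numberings, and two is
nonzero modulo five. A vertex colouring thus lets two modular tests detect
a set that each would miss alone.

Such tests can define a \emph{canonical copy} of an unordered structure,
that is, a copy on \(I_n=\{0,\ldots,n-1\}\) determined by its isomorphism
type. Fixed-point logic then expresses every polynomial-time property on
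the copy \citep{Immerman,Vardi}. Write \(M_pR\,\varphi\) for the assertion
that the prime \(p\) does not divide the number of relations \(R\)
satisfying \(\varphi\). \citet{GT} proved that inflationary fixed-point
logic with a number sort canonises all graphs when it has \(M_p\) and
\(M_q\) for distinct primes, and fails to do so with \(M_p\) alone. Their
outer quantifier counts \emph{frames}. These are colourings of the ordered
pairs of vertices whose symmetry group is a Sylow \(p\)-subgroup of the
symmetric group.

We show that pairs are needed only to measure the size of a set. For a set
\(\Pi\) of primes and \(0\le a\le\infty\), let \(\LL_\Pi^a\) allow the
quantifiers \(M_p\), \(p\in\Pi\), on relations with at most \(a\) vertex
arguments. Let \(\CC_\Pi^a\) also allow ordinary counting of vertices. The
two-prime logic of Goenka and Thakkar is \(\LL_{p,q}^\infty\), and every
formula of \(\CC_{p,q}^1\) translates into it.

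\begin{namedtheorem}[Canonisation]\hypertarget{th:main}{}
For any distinct primes \(p,q\) and any finite relational vocabulary,
\(\CC_{p,q}^1\) defines a canonical copy of every finite structure.
On finite simple graphs,
\[
\begin{aligned}
 \CC_\Pi^a\text{ defines a canonical copy}
   &\quad\Longleftrightarrow\quad |\Pi|\ge2\text{ and }a\ge1,\\
 \LL_\Pi^a\text{ defines a canonical copy}
   &\quad\Longleftrightarrow\quad |\Pi|\ge2\text{ and }a\ge2.
\end{aligned}
\]
\end{namedtheorem}

The cases \(a\ge2\) of the second line are due to \citet{GT}. We use their
one-prime lower bound, and we run their algorithm on the number sort. The
main new assertion is the upper bound at \(a=1\). It implies that, with
ordinary counting and two primes, counting colourings expresses every
property that can be expressed by counting relations of higher arity.
First-order generalised quantifiers behave differently. \citet{Hella}
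showed that no family of them of bounded arity gives fixed-point logic all
polynomial-time properties of finite structures.

A vertex colouring cannot describe a frame, since its stabiliser in the
symmetric group is a product of symmetric groups. We therefore work inside
the automorphism group of the input \(A\). Put \(p_i=p\) for odd \(i\) and
\(p_i=q\) for even \(i\). A \emph{Sylow sequence} is a sequence of
colourings \(\sigma_1,\sigma_2,\ldots\) in which the classes of
\(\sigma_i\) are the orbits of a Sylow \(p_i\)-subgroup of
\(\Aut(A,\sigma_1,\ldots,\sigma_{i-1})\). The number of images of
\(\sigma_i\) under this group is prime to \(p_i\), so \(M_{p_i}\) detects
them. A formula can use only a bounded number of rounds, and these need not
separate all vertices. On a large clique they leave large classes. What
matters is that the remaining structure is easy to recognise. Let \(C^k\)
be first-order logic with \(k\) variables and counting quantifiers. It
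\emph{identifies} a structure if every structure with the same \(C^k\)
theory is isomorphic to it.

\begin{namedtheorem}[Sylow colourings]\hypertarget{th:sylow}{}
Let \(k\ge3\) and \(r=2k+28\). For any distinct primes \(p,q\), any finite
structure \(A\) with relations of arity at most \(k\), and any Sylow
sequence on \(A\), the logic \(C^k\) identifies
\((A,\sigma_1,\ldots,\sigma_r)\). On graphs, no fixed number of rounds
makes \(C^2\) sufficient.
\end{namedtheorem}

For graphs this says that the two-dimensional Weisfeiler--Leman algorithm
identifies the coloured graph after \(34\) rounds. Without the colours no
fixed dimension suffices \citep{CFI}.

After the first round every orbit has prime-power size. A theorem of
\citet{Guralnick}, which depends on the classification of finite simple
groups, then restricts how each chief factor acts. Further rounds destroy
all these actions except those of certain large alternating groups. We show
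that each of these permutes a family of interchangeable blocks of vertices.
This step is modelled on the unaffected stabiliser theorem of
\citet{Babai}. His theorem assumes an alternating group of degree at least
logarithmic in the orbit sizes. Ours need only exceed a constant, because
the colourings destroy the factors for which the conclusion fails.

The blocks give coordinates indexed by a partial order, as in the
generalised wreath products of \citet{BPRS}. \citet{ABC} study the
permutation groups whose invariant partitions have this form, and
\citet{CL} use coordinates of a similar kind for finite homogeneous
structures. \citet{BBDGPR} study the orbit sizes of a single Sylow
subgroup. Here the input is arbitrary, and the coordinates come from
alternating two primes.

We begin with the syntax and the lower bounds. The next three sections
follow the automorphism group along a Sylow sequence, construct the
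interchangeable blocks, and identify the coloured structure. We then write
down the canonising formula. The last section concerns quantifiers over
vertex sets, where a question remains open.

\section{Syntax and ordinary counting}\hypertarget{sec:syntax}{}

We follow the conventions of \citet[Section~2]{GT}. A structure has a
nonempty domain \(V\) of \(n\) elements, which we call vertices, and an
ordered number sort \(I_n\). Formulas are built with Boolean connectives,
first-order quantifiers of both sorts, inflationary fixed points and the
quantifiers \(M_p\). The superscript \(a\) bounds the number of vertex
arguments of a relation bound by some \(M_p\). It restricts neither
numerical arguments nor fixed-point variables. The languages \(\CC_\Pi^a\)
add the quantifier \(\exists^{>j}x\), where \(j\) is a number variable.

A \emph{colouring} is a map \(V\to I_n\), represented by its graph.
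Isomorphisms preserve each colour, and in \(C^k\) each colour is a unary
predicate. A canonisation consists of one formula for each input symbol,
with free number variables only, such that the structure they define on
\(I_n\) is isomorphic to the input.

\begin{namedlemma}[Counting with pairs]\hypertarget{lem:count}{}
If \(\Pi\ne\varnothing\) and \(a\ge2\), every formula of \(\CC_\Pi^a\) is
equivalent to one of \(\LL_\Pi^a\).
\end{namedlemma}
\begin{proof}
Take \(p\in\Pi\). It suffices to express \(|X|=j+1\) for a definable set
\(X\). We count a simplified form of frame. On the number sort write
\(j+1=\sum_ip^{h_i}\) in nonincreasing order, using each power fewer than
\(p\) times. Consider relations \(F(x,y,i,h)\) of the following form. For
each \(i\), the slices at \(h=0,\ldots,h_i\) are equivalence relations on
one nonempty set \(X_i\). The first is equality, the last has one class,
and each class at height \(h+1\) is a union of exactly \(p\) classes at
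height \(h\). The sets \(X_i\) partition \(X\), and all other slices are
empty. Given the exponents, these conditions are first-order.

There is no such \(F\) unless \(|X|=j+1\). In that case \(\Sym(X)\) is
transitive on them. A stabiliser is a product of iterated wreath products
of \(S_p\) and contains a Sylow \(p\)-subgroup of \(\Sym(X)\). The number
of relations is therefore prime to \(p\).
\end{proof}

\section{Preservation without counting}\hypertarget{sec:lower}{}

With one vertex argument the preceding lemma fails. Let \(G(u,v)\) be the
disjoint union of a clique on \(u\) vertices and \(v\) isolated vertices.
We show that a formula of \(\LL_\Pi^1\) learns only a bounded amount about
\(u\) and \(v\) beyond their sum. We may assume that \(\Pi\) is finite.
Let \(\mu\) be the product of its members.

Define equivalence relations \(\sim_d\) on the nonnegative integers. The
classes of \(\sim_0\) are \(\{0\}\) and its complement. For a word
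\(w=(t_1,\ldots,t_j)\) of \(\sim_d\)-classes, let \(f_w(m)\) count the
ordered partitions of an \(m\)-set into \(j\) nonempty parts with sizes in
\(t_1,\ldots,t_j\). Put \(m\sim_{d+1}m'\) when
\[
 m\sim_dm',\qquad \max(m-1,0)\sim_d\max(m'-1,0),
\]
and \(f_w(m)\equiv f_w(m')\pmod\mu\) for every \(w\). If a class occurs at
least \(\mu\) times in \(w\), then \(S_\mu\) acts freely on the partitions
by permuting parts, so \(\mu\) divides \(f_w(m)\). Only finitely many words
remain. By induction each \(\sim_d\) has finitely many classes.

A \emph{layout} of \(G(u,v)\) is a partition into named nonempty cells.
Each cell lies in the clique or in its complement, and each vertex
parameter forms a singleton cell. Layouts of two such graphs of equal order
are \emph{\(d\)-matched} if they use the same names, and cells with the
same name lie on the same side, hold the same parameters and have
\(\sim_d\)-equivalent sizes. Two tuples, each from either graph, are
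\emph{alike} if they have the same numerical entries, equalities and cell
names. A pair of relations, one on each graph, is \emph{matched} if
membership agrees on alike tuples. The \emph{rank} of a formula is its
quantifier depth, where a fixed point of arity \(j\) counts as \(j\)
quantifiers.

\begin{namedlemma}[Preservation on layouts]\hypertarget{lem:layout}{}
A formula of \(\LL_\Pi^1\) of rank at most \(d\) has the same value on
\(d\)-matched layouts, provided its numerical parameters are equal and its
free relations are matched.
\end{namedlemma}
\begin{proof}
Use induction on the formula. Atomic formulas, connectives and numerical
quantifiers are immediate. Matched relations stay matched when the layouts
are refined. Splitting one vertex from each of two corresponding cells
turns \((d+1)\)-matched layouts into \(d\)-matched layouts. This handles a
vertex quantifier. For a fixed point, split off the entries of two alike
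tuples and apply the induction hypothesis to the body. It follows that
matched stages have matched successors.

Consider \(M_pR\,\psi\) on \((d+1)\)-matched layouts. If \(R\) is purely
numerical, give it the same values on both sides. Otherwise \(R\) assigns
to each vertex a set of numerical tuples. Its \emph{record} lists, for each
cell, the values that occur and the \(\sim_d\)-class of the number of
vertices with each value. Take two relations with the same record, on the
same graph or on different graphs. Splitting the cells by value gives
\(d\)-matched layouts on which the two relations are matched. Hence the
truth of \(\psi\) depends only on the record. The number of relations with
a given record is a product of one factor \(f_w(|C|)\) for each cell \(C\).
These numbers agree modulo \(\mu\) on the two graphs, so the modular tests
agree.
\end{proof}

\begin{proof}[Lower bounds for canonisation]
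Suppose a formula of \(\LL_\Pi^1\) has rank \(d\). Choose \(2\le u<v\) with
\(u\sim_dv\). By \hyperlink{lem:layout}{the lemma} it defines the same
matrix on the nonisomorphic graphs \(G(u,v)\) and \(G(v,u)\).

For a formula of \(\CC_\Pi^0\), fix \(n\) and the numerical parameters.
A modular quantifier over a numerical relation is then a finite Boolean
combination of instances of its body. The usual unfolding of fixed points
\citep{Otto} gives a sentence of \(C^K\), with \(K\) independent of \(n\).
\citet{CFI} construct nonisomorphic graphs with the same \(C^K\) theory,
and these receive the same matrix.

If \(|\Pi|\le1\), \hyperlink{lem:count}{counting with pairs} translates
\(\CC_\Pi^\infty\) into \(\LL_p^\infty\) for some prime \(p\). That
language does not canonise all graphs \citep[Canonisation theorem]{GT}.
\end{proof}

\section{The groups of a Sylow sequence}\hypertarget{sec:groups}{}

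Fix \(A,k,p,q\) and a Sylow sequence as in
\hyperlink{th:sylow}{the colouring theorem}. Put
\(\Gamma_i=\Aut(A,\sigma_1,\ldots,\sigma_i)\) and \(\Gamma=\Gamma_1\).
For \(i\ge1\) the group \(\Gamma_i\) contains the Sylow subgroup of
\(\Gamma_{i-1}\) that defines \(\sigma_i\), and has the same orbits. Their
sizes are powers of \(p_i\). Groups act on the left, and a point in a
subscript denotes its stabiliser.

If all orbit sizes of a group are powers of a prime \(\ell\), the same
holds for its subnormal subgroups, and its Sylow \(\ell\)-subgroups are
transitive on each of its orbits. Call a descending chain of permutation
groups a \emph{two-prime chain} if the orbit sizes of its members are
alternately powers of \(p\) and powers of \(q\). This property passes to
invariant subsets, to equivariant images, and to the stabilisers of a class
of an invariant partition acting on that class. Each member of such a chain
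fixes a point in every orbit of its predecessor, since its own prime does
not divide the size of that orbit.

\subsection{Chief factors and atoms}

\citet[Theorem~1]{Guralnick} proved that if a nonabelian finite simple
group \(S\) has a proper subgroup \(U\) of prime-power index, then one of
the following holds.
\begin{enumerate}
\item \(S=A_m\) and \(U\cong A_{m-1}\).
\item \(S=\mathrm{PSL}_d(\rho)\), and \(U\) is the stabiliser of a point or
a hyperplane of the projective space, of index \((\rho^d-1)/(\rho-1)\).
\item \(S\) is \(\mathrm{PSL}_2(11)\), \(M_{11}\), \(M_{23}\) or
\(\mathrm{PSU}_4(2)\), and the index is \(11\), \(11\), \(23\) or \(27\),
respectively.
\end{enumerate}
In every case \(U\) is maximal, and hence equal to its normaliser.

Fix a chief series \(1=N_0<N_1<\cdots\) of \(\Gamma\). For a vertex \(x\)
and a \emph{level} \(h\ge1\), let \(X_h(x)\) be the set of
\(N_{h-1}\)-orbits in \(N_hx\). The factor \(N_h/N_{h-1}\) is transitive on
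this set, whose size is a power of \(p\). Suppose that the factor is a
product of nonabelian simple groups \(S_j\), and let \(U\) be a point
stabiliser in it. Each \(U\cap S_j\) has \(p\)-power index in \(S_j\) and
is normalised by the projection of \(U\) to \(S_j\). It therefore equals
that projection. Consequently
\begin{equation}\label{eq:product}
 X_h(x)=\prod_{j\in J}S_j/(U\cap S_j),\qquad
 J=\{j:S_j\not\le U\}.
\end{equation}
The stabiliser of \(N_hx\) in \(\Gamma\) preserves this decomposition,
possibly permuting its factors.

Call \(h\) \emph{large} if the \(S_j\) are isomorphic to \(A_m\) with
\(m\ge k+6\). Let \(T\le N_h\) be the preimage of one simple factor at a
large level. Let \(D_T\) be the set of the \(m\) subgroups of index \(m\)
in \(T/N_{h-1}\). We call them \emph{atoms}. By conjugation \(T\) induces
\(\Alt(D_T)\). For each vertex \(x\), the image of \(T_x\) in
\(T/N_{h-1}\) has \(p\)-power index, so it is the whole group or an atom
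\(\alpha\). In the second case we say that \(x\) \emph{has} \(\alpha\).
Put
\[
 V_\alpha=\{x:x\text{ has }\alpha\},\qquad
 V_T=\bigcup_{\alpha\in D_T}V_\alpha,\qquad
 U_\alpha=V_\alpha\cup(V\setminus V_T).
\]
We call \(T\) a \emph{component} if \(V_T\ne\varnothing\), and call the
disjoint sets \(V_\alpha\) its \emph{blocks}. The group \(\Gamma\) permutes
components and atoms, and \(gV_\alpha=V_{g\alpha}\). A component fixes all
atoms of the other components at its own and higher levels. At a large
level, \eqref{eq:product} identifies \(X_h(x)\) with the product of the
sets \(D_T\) over the components of level \(h\) with \(x\in V_T\).

Let \(\Theta_h(x)\) be this set of components if \(h\) is large, and let
\(\Theta_h(x)=X_h(x)\) otherwise. Put \(c=k+28\).

\begin{namedlemma}[Local actions]\hypertarget{lem:local}{}
The stabiliser of \(N_hx\) in \(\Gamma_c\) acts trivially on
\(\Theta_h(x)\).
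\end{namedlemma}
\begin{proof}
Let \(H_i\) be the group induced on \(X=X_h(x)\) by the stabiliser of
\(N_hx\) in \(\Gamma_i\). These groups form a two-prime chain. Assume
\(|X|>1\). As \(|X|\) is a power of \(p\), the group \(H_2\) fixes a point
\(o\).

\emph{An abelian factor.} The factor induces a regular elementary abelian
normal subgroup of \(H_1\). Thus \(X\) is a vector space over
\(\mathbb F_p\) with origin \(o\), and \(H_2\) is linear. The number of
vectors fixed by \(H_3\) is divisible by \(p\), so one of them is nonzero.
The orbits on the quotient by this vector again have \(p\)-power size. By
induction \(H_3\) is unitriangular, hence a \(p\)-group. Its subgroup
\(H_4\) has orbits of \(q\)-power size and is trivial.

This argument applies at every level of a chief series of any soluble
member of a two-prime chain. Descending through the levels shows that such
a member is followed, three steps later, by the trivial group.

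\emph{The factors of a product.} Now let \(X\) be as in
\eqref{eq:product}. Each factor has at least five points. The points that
differ from \(o\) in every coordinate form a nonempty \(H_2\)-invariant
set, so \(H_3\) fixes one of them, say \(o'\). Suppose \(|J|\ge2\). The
points that agree with \(o\) in exactly one coordinate and with \(o'\) in
exactly one coordinate map equivariantly onto the ordered pairs of distinct
indices. Hence \(H_3\) has the same orbits on \(J\times J\) as its Sylow
\(p\)-subgroup. A permutation group with the same orbits on pairs as a
\(p\)-group is a \(p\)-group \citep{Wielandt}. So \(H_3\) induces a
\(p\)-group on \(J\). Likewise \(H_4\) induces a \(q\)-group, which must be
trivial. This proves the lemma at large levels.

\emph{A single factor.} At the other levels, consider the two-prime chain
induced by \(H_4,H_5,\ldots\) on one factor of \eqref{eq:product}. All its
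members fix the coordinate of \(o\). If the factor has at most
\(\max(27,k+5)\) points, then \(H_c\) acts trivially, because each step
from a nontrivial group adds a fixed point. Otherwise the factor is a
projective space and \(H_4\) acts within a point stabiliser of
\(\mathrm{P\Gamma L}_d(\rho)\). For \(d=2\) this stabiliser is soluble, so
\(H_7\) acts trivially.

For \(d\ge3\) write \(\rho=\ell^f\) with \(\ell\) prime. The stabiliser has
order
\[
 f\rho^{d(d-1)/2}\prod_{i=1}^{d-1}(\rho^i-1).
\]
We have \(\rho^d\ne64\), since \(63\) and \(21\) are not prime powers. By
the theorem of \citet{Zsigmondy}, there is a prime modulo which \(\ell\)
has order \(fd\). This prime divides \((\rho^d-1)/(\rho-1)\), so it is
\(p\). In particular \(p>fd\), and \(p\) does not divide the displayed
order. Thus \(H_5\) acts trivially.
\end{proof}

\subsection{Free components}

A large alternating group may also act through the local actions just
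destroyed, as \(A_m\) does on the vectors of \(\mathbb F_p^m\). To separate
this case, let \(Z_x\) be the normal subgroup of \(\Gamma_x\) that acts
trivially on every \(\Theta_h(x)\). By
\hyperlink{lem:local}{the local action lemma}, \((\Gamma_c)_x\le Z_x\).
Call a component \(T\), and each of its atoms, \emph{free} if
\(T\cap Z_x\) acts nontrivially on \(D_T\) for every vertex \(x\). The
group induced by \(T_x\) is \(A_m\) or \(A_{m-1}\), which is simple. For
free \(T\), its normal subgroup \(T\cap Z_x\) therefore induces the same
group. From now on write \(H=\Gamma_{c+1}\).

\begin{namedlemma}[Fixing a vertex]\hypertarget{lem:fix}{}
Suppose \(g\in H\) fixes all free atoms of \(x\) at levels above \(h\).
Then \(g\) stabilises \(N_hx\) and normalises every component \(T\) of
level \(h\) with \(x\in V_T\). In particular, if \(g\) fixes all free atoms
of \(x\), then \(gx=x\).
\end{namedlemma}
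\begin{proof}
We first show that if \(T\) is not free, its normaliser in \(H\) acts
trivially on \(D_T\). Choose \(y\) such that \(T\cap Z_y\) acts trivially
on \(D_T\). Take \(z\in Z_y\) and \(t,t'\in T_y\), and put
\(u=ztz^{-1}t^{-1}\in Z_y\). If \(z\) does not normalise \(T\), then
\(ztz^{-1}\) lies in another component of the same level, so \(u\)
normalises \(T\) and acts on \(D_T\) as \(t^{-1}\). The commutator of \(u\)
and \(t'\) lies in \(T\cap Z_y\). It follows that \(T_y\) induces an
abelian group, which is false. So \(z\) normalises \(T\), and
\(u\in T\cap Z_y\). On \(D_T\) the element \(z\) then centralises \(A_m\)
or \(A_{m-1}\), and hence acts trivially.

For \(i\ge c\), the subgroup of \(\Gamma_i\) fixing every atom of \(T\)
thus contains \((\Gamma_i)_y\) and has \(p_i\)-power index. So the
normaliser of \(T\) in \(\Gamma_i\) induces a \(p_i\)-group on \(D_T\).
Taking \(i=c\) and \(i=c+1\) proves the claim.

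Now use downward induction on \(h\), starting from \(N_h=\Gamma\). If \(g\)
stabilises \(N_hx\), it acts trivially on \(\Theta_h(x)\). At a level that
is not large, it therefore stabilises \(N_{h-1}x\). At a large level it
normalises the components in \(\Theta_h(x)\), and by the claim it fixes the
atoms of those that are not free. If it also fixes the free atoms of \(x\)
at this level, it stabilises \(N_{h-1}x\) by \eqref{eq:product}.
\end{proof}

\section{Interchangeable blocks}\hypertarget{sec:blocks}{}

For a free component \(T\), let \(R_T\) be the group generated by the
elements of \(\Gamma\) that permute the blocks of \(T\) and fix every
vertex outside two of them. We show that there are many such elements, and
then follow them along the Sylow sequence.

\subsection{Exchanging two blocks}

\begin{namedlemma}[The group of a free component]\hypertarget{lem:wreath}{}
There are an identification \(V_T=D_T\times W\), with
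\(V_\alpha=\{\alpha\}\times W\), and a group \(L\le\Sym(W)\) such that
\(R_T=L\wr\Sym(D_T)\).
\end{namedlemma}
\begin{proof}
Let \(h\) be the level of \(T\), and write \(D=D_T\).

\emph{Fixing one block.} Fix \(\alpha\in D\). Call a subgroup of
\(T_\alpha\) \emph{full} if it induces \(\Alt(D\setminus\{\alpha\})\). Two
full subgroups that normalise each other have a full intersection, since
the intersection contains their commutator. For \(0\le j<h\), let \(F_j\)
be the subgroup of \(T_\alpha\) stabilising each \(N_j\)-orbit in
\(U_\alpha\). It is normal in \(T_\alpha\) and contains \(N_j\). For
\(x\in U_\alpha\) we have \(T_\alpha\le T_xN_{h-1}\), so
\(F_{h-1}=T_\alpha\).

Suppose that \(F_j\) is full, with \(j\ge1\), and let \(x\in U_\alpha\).
Since \(F_j=(F_j)_xN_j\) and \(N_j\) acts trivially on \(D\), the group
\((F_j)_x\) is full. So is \(T_\alpha\cap Z_x\), by freeness. Both are
normal in \((T_\alpha)_x\), and hence \(F_j\cap Z_x\) is full. If \(j\) is
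not large, this group acts trivially on \(X_j(x)\). If \(j\) is large, its
derived subgroup is full and acts on each coordinate of \(X_j(x)\) by even
permutations. Multiplying by elements of \(N_j\) cancels these
permutations. In either case the kernel of \(F_j\) on \(X_j(x)\) is full.
The intersection of these kernels over \(x\in U_\alpha\) is \(F_{j-1}\),
which is therefore full. By induction, the pointwise stabiliser \(F_0\) of
\(U_\alpha\) in \(T\) is full.

\emph{Moving few blocks.} Take a five-element set \(S\subseteq D\) and the
subgroup of \(T\) fixing each atom outside \(S\). Within it, the pointwise
stabiliser of each \(U_\alpha\), \(\alpha\notin S\), is normal and induces
\(\Alt(S)\). Their intersection also induces \(\Alt(S)\), and it moves only
vertices in the blocks indexed by \(S\).

We now use Bochert's commutator argument \citep[Section~3.3]{DM}. Let
\(g,g'\in T\) be supported on two families of blocks that share only
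\(V_\alpha\), and suppose that both move \(\alpha\). Put
\(\tau=\prod_{x\in V_\alpha}(x\ \,gx)\). Then \(gg'g^{-1}=\tau g'\tau\). So
the commutator of \(g\) and \(g'\) is a product of three-cycles, one on
each set \(\{x,gx,g'x\}\) with \(x\in V_\alpha\). Since \(|D|\ge9\), two
five-element sets give such a commutator \(g_0\), supported on blocks
\(V_\alpha,V_\beta,V_\gamma\) with \(\beta=g_0\alpha\). Identify these
blocks along \(g_0\). For every other atom \(\delta\), choose \(g'\) taking
\(\alpha\) to \(\delta\) and supported on five blocks other than
\(V_\beta,V_\gamma\). Identify \(V_\delta\) with \(V_\alpha\) along \(g'\).
The commutator of \(g_0\) and \(g'\) cycles \(\alpha,\beta,\delta\) and
leaves the \(W\)-coordinate unchanged. These elements and \(g_0\) generate
\(\Alt(D)\), acting on the first coordinate of \(D\times W\).

\emph{Using the arity.} On any \(k\) atoms a permutation of \(D\) agrees
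with an even permutation. Hence all of \(\Sym(D)\) preserves the relations
and colours, and it lies in \(R_T\). Let \(L\) consist of the permutations
of \(W\) that give an element of \(\Gamma\) when applied in a single block.
Then \(L\wr\Sym(D)\le R_T\). Conversely, take a generator \(g\) of \(R_T\)
supported on \(V_\alpha\cup V_\beta\). After composing with a transposition
we may assume that it preserves both blocks. Given \(k\) vertices, choose
\(\delta\ne\alpha\) such that \(V_\delta\) contains none of them. On these
vertices the conjugate of \(g\) by \((\beta\ \delta)\) agrees with the map
that acts as \(g\) on \(V_\alpha\) and as the identity elsewhere. That map
is therefore in \(\Gamma\), and \(g\in L\wr\Sym(D)\).
\end{proof}

\begin{namedlemma}[Action on atoms]\hypertarget{lem:atoms}{}
Let \(T\) be free. The group \(R_T\) normalises \(T\) and is subnormal in
\(\Gamma\). Let \(T'\) be another component. If
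\(V_{T'}\subseteq V_\alpha\) for some \(\alpha\in D_T\), then \(T'\) has
lower level than \(T\), and each element of \(R_T\) that fixes \(V_\alpha\)
pointwise fixes every atom of \(T'\). Otherwise all of \(R_T\) fixes every
atom of \(T'\).
\end{namedlemma}
\begin{proof}
Say that a component \emph{separates} two vertices if they have distinct
atoms in it, and have the same atoms in all other components at its own and
higher levels. At most one component separates a given pair. An element of
\(\Gamma\) fixing both vertices therefore normalises that component and
fixes their two atoms in it. A generator of \(R_T\) fixes two vertices that
lie in one \(T\)-orbit and in different blocks, so it normalises \(T\).

Suppose \(x\in V_{T'}\cap U_\alpha\), where \(\alpha\in D_T\). For each
\(\beta\in D_{T'}\) choose \(y_\beta\in T'x\cap V_\beta\). If the level of
\(T'\) is at most that of \(T\), these vertices lie in \(U_\alpha\).
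Otherwise move each into \(U_\alpha\) by an element of \(T\), which changes
no atom above the level of \(T\). In both cases \(T'\) separates any two of
them. Thus an element of \(\Gamma\) fixing \(U_\alpha\) pointwise fixes
every atom of \(T'\).

If \(V_{T'}\) lies in no block of \(T\), it meets \(U_\alpha\) for two
values of \(\alpha\). By \hyperlink{lem:wreath}{the preceding lemma}, the
pointwise stabilisers of these two sets in \(R_T\) generate \(R_T\). If
\(V_{T'}\) lies in one block, it is not \(T\)-invariant, so \(T'\) has
lower level. This proves the assertions about \(T'\).

The conjugates \(T'\) of \(T\) are free and have the same level. Each
\(R_{T'}\) therefore normalises \(T\), and hence \(R_T\). So \(R_T\) is
normal in its normal closure in \(\Gamma\).
\end{proof}

\subsection{Exchanges that survive the colourings}

For a free component \(T\) and \(i\ge1\), an \emph{\(i\)-slot} is an orbit
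on \(D_T\) of the normaliser of \(T\) in \(\Gamma_i\). The only \(1\)-slot
is \(D_T\), whose size is a power of \(p\). A \emph{swap} of distinct atoms
\(\alpha,\beta\in D_T\) is an element of \(R_T\) that exchanges
\(V_\alpha\) with \(V_\beta\) and fixes all other vertices.

\begin{namedlemma}[Slots]\hypertarget{lem:slots}{}
Any two atoms in one \(i\)-slot have a swap in \(\Gamma_i\). An \(i\)-slot
whose size has base-\(p_{i+1}\) digits \(b_0,b_1,\ldots\) splits into
\((i+1)\)-slots, of which exactly \(b_j\) have size \(p_{i+1}^j\).
\end{namedlemma}
\begin{proof}
Write \(R=R_T\). We show by induction that
\[
 R\cap\Gamma_i=\prod_C L_C\wr\Sym(C),
\]
where \(C\) runs over the \(i\)-slots and each factor acts on the blocks
indexed by \(C\), under some identification of these blocks. The case
\(i=1\) is \hyperlink{lem:wreath}{the description of \(R_T\)}.

Put \(\ell=p_{i+1}\), and let \(P\) be the Sylow \(\ell\)-subgroup of
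\(\Gamma_i\) defining \(\sigma_{i+1}\). By subnormality \(P\cap R\) is a
Sylow subgroup of \(R\cap\Gamma_i\). After changing the identifications it
is \(\prod_CP_C\wr Q_C\), with \(P_C\) and \(Q_C\) Sylow subgroups of
\(L_C\) and \(\Sym(C)\). The group \(R\cap\Gamma_{i+1}\) is subnormal in
\(\Gamma_{i+1}\), so its orbits have \(\ell\)-power size and are those of
its Sylow subgroup \(P\cap R\). Conversely, an element of
\(R\cap\Gamma_i\) preserving each of these orbits preserves each
\(P\)-orbit. The orbits in question are the products of a \(Q_C\)-orbit and
a \(P_C\)-orbit. Hence \(R\cap\Gamma_{i+1}\) has the displayed form, with
one factor for each orbit of each \(Q_C\). These orbits have the sizes in
the statement. It remains to show that they are the \((i+1)\)-slots.

The normaliser of \(T\) in \(P\) induces an \(\ell\)-subgroup of
\(\prod_C\Sym(C)\) containing \(\prod_CQ_C\), so it induces exactly
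\(\prod_CQ_C\). Let \(g\in\Gamma_{i+1}\) normalise \(T\), and let
\(\alpha\in D_T\). By \eqref{eq:product} there is \(x\in V_\alpha\) all of
whose atoms in \(P\)-conjugates of \(T\) lie in the orbit \(P\alpha\).
Every vertex in \(Px\) has the latter property, including \(gx\). Thus
\(g\alpha=u\alpha\) for some \(u\in P\). This \(u\) normalises \(T\), so
\(\alpha\) and \(g\alpha\) lie in one \(Q_C\)-orbit.
\end{proof}

\section{Identifying the coloured structure}\hypertarget{sec:identify}{}

An \emph{ideal} in a poset is a downward closed set. A \emph{product
presentation} of a coloured structure consists of the following data. There
is a finite poset \(\Sigma\), and for each \(s\in\Sigma\) a finite set
\(\Delta_s\) whose elements carry labels, with at least \(k\) different
labels in each set. The domain is partitioned into \emph{pieces}. Each
piece \(\Omega\) is identified with \(\prod_{s\in\Lambda(\Omega)}\Delta_s\)
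for some ideal \(\Lambda(\Omega)\). For vertices \(x,y\), let \(K(x,y)\) be
the largest ideal on which their coordinates are defined and equal. The
\emph{pattern} of a tuple is the family of ideals \(K(x_i,x_j)\). We impose
two conditions.
\begin{enumerate}
\item Membership of a tuple in a relation depends only on its pattern and
the pieces of its entries.
\item Two vertices have the same colour exactly when they lie in the same
piece and have the same label in every coordinate.
\end{enumerate}

\subsection{Coordinates from the free atoms}

Call a free atom \(\alpha\) an \emph{ancestor} of a free component \(T\),
and of each atom of \(T\), if \(V_T\subseteq V_\alpha\). This relation is
transitive, and a vertex that has an atom has all its ancestors. By
\hyperlink{lem:atoms}{the action on atoms}, ancestors have strictly higher
level, and a swap of \(\alpha,\beta\) fixes every free atom other than
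\(\alpha,\beta\) and their descendants. The \emph{kind} of a free atom is
its orbit under \(H=\Gamma_{c+1}\). In this section a slot without an index
is a \((c+1)\)-slot.

\begin{namedlemma}[Ancestors]\hypertarget{lem:ancestors}{}
The free atoms of a vertex have distinct kinds. Two free atoms with the
same kind and the same ancestors lie in one slot.
\end{namedlemma}
\begin{proof}
We claim that an element \(g\in H\) fixing every ancestor of a free
component \(T\) normalises \(T\). Choose \(x\in V_T\). We modify \(g\) to
fix the free atoms of \(x\) above the level of \(T\), taking them in order
of decreasing level. Let \(\alpha\) be the next one. By
\hyperlink{lem:fix}{the lemma on fixing a vertex}, \(g\) normalises the
component of \(\alpha\), so \(\beta=g^{-1}\alpha\) lies in the slot of
\(\alpha\). If \(\beta\ne\alpha\), replace \(g\) by \(g\tau\), where
\(\tau\in H\) swaps them. The old \(g\) moved both atoms, so neither is an
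ancestor of \(T\). Hence \(\tau\) fixes the atoms and ancestors of \(T\),
as well as the atoms treated earlier. The replacement fixes \(\alpha\) and
does not change the image of \(T\). At the end the same lemma shows that
this image is \(T\).

Suppose \(g\alpha=\beta\) for some \(g\in H\) and distinct free atoms of
one vertex, chosen at the highest possible level. Then \(g\) sends each
ancestor of \(\alpha\) to an atom of that vertex, and so fixes it. By the
claim \(\alpha\) and \(\beta\) belong to one component, which is
impossible. Finally, suppose \(g\alpha=\beta\) for free atoms with the same
ancestors. Then \(g\) permutes these ancestors. Their kinds are distinct,
so it fixes each, and the claim puts \(\alpha\) and \(\beta\) in one slot.
\end{proof}

\begin{namedlemma}[Coordinates]\hypertarget{lem:coordinates}{}
For \(r=c+k\), the structure \((A,\sigma_r)\) has a product presentation.
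\end{namedlemma}
\begin{proof}
Let \(\Sigma\) be the set of kinds, with \(s<t\) when the atoms of kind
\(t\) have an ancestor of kind \(s\). Within each slot number the
\(r\)-slots in order of nonincreasing size, and label each atom by the
number of its \(r\)-slot. We can make these labels
\(\Gamma_r\)-invariant, because the stabiliser of a slot in \(\Gamma_r\)
preserves each \(r\)-slot inside it. Slots of one kind have equal size. By
\hyperlink{lem:slots}{the slot lemma} they have equally many atoms with
each label. Identify them all with one labelled set \(\Delta_s\).

The pieces are the \(H\)-orbits on \(V\). The kinds of the free atoms of
\(x\in\Omega\) form an ideal \(\Lambda(\Omega)\). Its coordinate \(x_s\) is
the element of \(\Delta_s\) that represents its atom of kind \(s\). By
\hyperlink{lem:ancestors}{the ancestor lemma} and induction on \(s\), two
vertices share their atom of kind \(s\) exactly when their coordinates
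agree at all \(t\le s\). So \(K(x,y)\) is the set of kinds of their common
free atoms. If \(x\) and \(gx\) have equal coordinates, with \(g\in H\),
then \(g\) fixes each free atom of \(x\), and \(gx=x\). A swap changes only
its own coordinate and coordinates at lower levels. Working downwards
through the levels, we can therefore reach any prescribed coordinates. This
identifies \(\Omega\) with the product.

Let \(\bar x,\bar y\) have the same pieces and pattern. We move \(\bar x\)
to \(\bar y\) by swaps in \(H\), treating kinds in order of decreasing
level. When we reach \(s\), the atoms of kind \(s\) of \(x_i\) and \(y_i\),
if present, have the same ancestors and so lie in one slot. Since the
patterns agree, sending the first to the second, for all \(i\), is a
well-defined injection. A product of swaps within slots realises it and
fixes the atoms already treated. As \(H\le\Aut(A)\), the first condition
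follows. If two vertices of a piece have the same labels, the same
procedure needs only swaps within \(r\)-slots, which can be taken in
\(\Gamma_r\). Conversely \(\Gamma_r\) preserves pieces and labels. Its
orbits are the classes of \(\sigma_r\), so the second condition holds.

An \(i\)-slot has \(p_i\)-power size, so it splits in the next round unless
it is a singleton. There are \(k-1\) rounds from \(c+1\) to \(r\). Each
\(\Delta_s\) therefore has at least \(k\) labels, or has a different label
on every element. Delete from \(\Sigma\) the kinds with fewer than \(k\)
labels, and subdivide the pieces according to the deleted coordinates. The
new pieces and patterns determine the old ones, and each deleted coordinate
is determined by its label. Both conditions are preserved.
\end{proof}

\subsection{Recovering agreement between coordinates}

The presentation is not part of the vocabulary. The labels let us define
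enough of it to recover the structure.

\begin{namedlemma}[Identifying products]\hypertarget{lem:identify}{}
Let \(k\ge3\). If a coloured structure with relations of arity at most
\(k\) has a product presentation, then \(C^k\) identifies it.
\end{namedlemma}
\begin{proof}
Here definable means definable by a \(C^k\) formula, which may depend on
the structure. Pieces are unions of colour classes, so they are definable.
Between two pieces, write \(e_K(x,y)\) for agreement on an ideal \(K\) of
common coordinates.

\emph{Decomposing a relation.} Restrict a relation \(R\) to a product of
pieces. Order the patterns \(\pi=(K_{ij})\) realised there by componentwise
inclusion. Let \(E_\pi(\bar x)\) be the conjunction of the conditions
\(e_{K_{ij}}(x_i,x_j)\). M\"obius inversion gives
\[
 R=\sum_\pi\varepsilon_\pi E_\pi
\]
as functions to \(\mathbb F_2\). We show by induction on \(\pi\) that if
\(\varepsilon_\pi=1\), then each \(e_{K_{ij}}\) is definable between the
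corresponding pieces.

Define the \emph{label pattern} of a tuple by comparing labels in place of
coordinates. The colours determine it, and it is at least the pattern. On
tuples with label pattern \(\pi\), the terms with \(\pi'\not\le\pi\)
vanish. The nonzero terms with \(\pi'<\pi\) are definable by induction.
Subtracting them from \(R\) defines the set of tuples whose pattern and
label pattern both equal \(\pi\). Let \(B\) be its projection to positions
\(i,j\), and put \(K=K_{ij}\). Then \(B\subseteq e_K\).

The relation \(B\) contains every pair that agrees on \(K\) and has
different labels in all other common coordinates. Indeed, for each \(s\)
the pattern \(\pi\) partitions the positions that have coordinate \(s\)
into at most \(k\) classes, with \(u,v\) together when \(s\in K_{uv}\).
Extend the pair by giving these classes values with distinct labels. Since
there are at least three labels, any two labels, equal or not, are joined
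by a sequence of three changes of label. Hence
\(e_K=B\circ B^{-1}\circ B\), which is definable.

\emph{Identities between colour classes.} For colour classes \(X,Y\),
consider the ideals \(K\) of common coordinates on which their labels
agree. Let \(\KK(X,Y)\) contain those for which the restriction
\(e_K^{XY}\) of \(e_K\) to \(X\times Y\) is definable. For any other ideal
on which the labels disagree the restriction is empty. We have shown that
every relation is a Boolean combination of colours and definable relations
\(e_K^{XY}\). These include \(X\times Y\) and equality on \(X\), and they
are closed under converse. Reading composition from left to right, the
product form gives
\begin{equation}\label{eq:lattice}
 e_K^{XY}\cap e_L^{XY}=e_{K\cup L}^{XY},\qquad
 e_K^{XY}\circ e_L^{YZ}=e_{K\cap L}^{XZ}.
\end{equation}
So the families \(\KK\) are closed under these unions and intersections. In
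particular \(\KK(X,Y)\subseteq\KK(Y,Y)\). Each \(e_K^{YY}\) is an
equivalence relation with classes of one size. All these facts, including
the sizes, are expressed by \(C^k\) sentences. They hold for the relations
defined by the same formulas in any structure with the same \(C^k\) theory.

\emph{Extending a partial isomorphism.} In either structure take vertices
\(x_i\in X_i\) for \(1\le i\le t\), a colour class \(Z\), and ideals
\(K_i\in\KK(X_i,Z)\). We claim that the conditions \(e_{K_i}(x_i,z)\) have
a common solution \(z\in Z\) exactly when \(e_{K_i\cap K_j}(x_i,x_j)\)
holds for all \(i,j\). This is a form of the Chinese remainder theorem.
Necessity and the case \(t=1\) follow from \eqref{eq:lattice}. For the
induction step let \(z\) satisfy the first \(t-1\) conditions, and put
\(L=K_1\cup\cdots\cup K_{t-1}\). Composition through \(x_i\) gives
\(e_{K_i\cap K_t}(z,x_t)\) for each \(i<t\), and hence
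\(e_{L\cap K_t}(z,x_t)\). By \eqref{eq:lattice} some \(z'\in Z\) satisfies
\(e_L(z,z')\) and \(e_{K_t}(z',x_t)\). It satisfies all \(t\) conditions.
When solutions exist, they form one class of
\(e_{K_1\cup\cdots\cup K_t}^{ZZ}\).

Now take a partial map between the two structures that preserves the
colours and the truth values of all the definable relations \(e_K^{XY}\).
By the claim, corresponding systems have equally many solutions. The
relations between \(x_i\) and a vertex \(z\in Z\) are determined by the
largest \(K_i\in\KK(X_i,Z)\) with \(e_{K_i}(x_i,z)\). By M\"obius
inversion, each tuple of largest ideals occurs equally often on the two
sides. The map can therefore be extended to any further vertex. Starting
from one pair of vertices of the same colour, we obtain a total map. It
preserves equality and every input relation in both directions, and the
domains have equal size, so it is an isomorphism.
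\end{proof}

\begin{proof}[Sylow colourings]
The last two lemmas show that \(C^k\) identifies \((A,\sigma_r)\) for
\(r=2k+28\). Each earlier colour class is a union of classes of
\(\sigma_r\), and a \(C^k\) sentence records which. This proves the first
assertion.

For the second, take the rook's graph on an \(m\times(m+1)\) board, with
automorphism group \(S_m\times S_{m+1}\). Every Sylow colouring partitions
the rows and the columns, and its classes are the resulting rectangles. In
each round the largest part of either partition shrinks by a factor of at
most \(\max(p,q)\). For fixed primes, a fixed number of rounds and large
\(m\), some final class has at least five rows and five columns. Inside it
replace the edges \((1,1)(1,2)\) and \((2,3)(2,4)\) by \((1,1)(2,3)\) and
\((1,2)(2,4)\). In both graphs the number of neighbours of a vertex in a
class is the same function of its colour, so they agree in \(C^2\)
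\citep{IL}. Within the chosen class, every edge of the old graph lies in at
least three triangles, while the new edge \((1,1)(2,3)\) lies in two. The
coloured graphs are not isomorphic.
\end{proof}

\section{A canonical copy from colourings}\hypertarget{sec:upper}{}

We use two results of \citet[Sections~5 and~6]{GT} about ordered inputs.
Their canonical form for labelled graphs is computable in polynomial time
with a \(\ModP\) oracle. Every such oracle computation on the number sort
can be simulated by fixed points and \(M_p\) over numerical relations, that
is, in \(\LL_p^0\).

Applying their form to an incidence encoding gives a canonical form
\(\can(Y)\), with the same complexity, for structures \(Y\) on \(I_n\) in
any fixed vocabulary. It also gives an isomorphism test for coloured
structures, and hence generators of their automorphism groups
\citep{Mathon}. Given generators of a permutation group, a Sylow subgroup
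can be found in polynomial time \citep{Kantor}. Colouring each orbit by its
least element, we can thus compute a Sylow sequence
\(\sigma_1^Y,\ldots,\sigma_r^Y\) on \(Y\) with the same oracle. Both this
sequence and \(\can(Y)\) are definable from \(Y\) in \(\LL_p^0\).

Let \(k\ge3\) bound the input arities, and put \(r=2k+28\). Let
\(\mathsf{Eq}(Y,\chi_1,\ldots,\chi_r)\) say that the relations
\(\chi_i\subseteq V\times I_n\) are colourings and that
\[
 (A,\chi_1,\ldots,\chi_r)\quad\text{and}\quad
 (Y,\sigma_1^Y,\ldots,\sigma_r^Y)
\]
have the same \(C^k\) theory. The last test is the standard fixed point
with counting that collects the pairs of \(k\)-tuples of different types
\citep{IL,Otto}. So \(\mathsf{Eq}\) is a formula of \(\CC_p^0\).

\begin{namedlemma}[Comparing with an ordered candidate]\hypertarget{lem:iso}{}
The formula
\[
 \mathsf{Iso}(Y)\;=\;
 M_{p_1}\chi_1\;M_{p_2}\chi_2\cdots M_{p_r}\chi_r\;
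 \mathsf{Eq}(Y,\chi_1,\ldots,\chi_r)
\]
holds in \(A\) exactly when \(A\cong Y\).
\end{namedlemma}
\begin{proof}
Write \(Y_i=(Y,\sigma_1^Y,\ldots,\sigma_i^Y)\). We show by downward
induction that the subformula following the first \(i\) quantifiers holds
exactly when \((A,\chi_1,\ldots,\chi_i)\cong Y_i\). For \(i=r\) this is
\hyperlink{th:sylow}{the colouring theorem} applied to \(Y\). For \(i<r\),
the next quantifier counts the relations \(\chi_{i+1}\) that give a copy of
\(Y_{i+1}\). There are none unless \((A,\chi_1,\ldots,\chi_i)\cong Y_i\).
In that case there are \([\Aut(Y_i):\Aut(Y_{i+1})]\) of them. The smaller
group contains a Sylow \(p_{i+1}\)-subgroup of the larger, so the
quantifier accepts.
\end{proof}

\begin{proof}[Upper bounds for canonisation]
For each input symbol \(R\) take the formula
\[
 M_pY\,\bigl(\can(Y)=Y\ \wedge\ \mathsf{Iso}(Y)\ \wedge\ R^Y(\bar\imath)\bigr),
\]
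where \(M_pY\) binds one numerical relation for each symbol in turn.
Exactly one \(Y\) satisfies the first two conjuncts, so all these counts
are zero or one. The formulas define that \(Y\), and they belong to
\(\CC_{p,q}^1\). \hyperlink{lem:count}{Counting with pairs} translates them
into \(\LL_{p,q}^2\). Together with the
\hyperlink{sec:lower}{lower bounds}, this proves
\hyperlink{th:main}{the canonisation theorem}.
\end{proof}

On graphs we may take \(\can\) to be the form of Goenka and Thakkar itself.
Our formula then defines exactly their matrix.

\begin{namedcorollary}[Collapse to one vertex argument]
If \(|\Pi|\ge2\), then \(\CC_\Pi^1\) and \(\LL_\Pi^\infty\) define the same
properties of finite structures in every finite relational vocabulary.
These include all isomorphism-invariant properties in \(\mathrm P^{\ModP}\)
for \(p\in\Pi\).
\end{namedcorollary}
\begin{proof}
\hyperlink{lem:count}{Counting with pairs} gives one inclusion. For the
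other, replace every vertex variable and vertex argument in a sentence by a
numerical one, and replace the input relations by the formulas for the
canonical copy. The original modular quantifiers now bind numerical
relations. The last assertion follows by simulating the oracle machine on
the copy.
\end{proof}

\section{What remains for vertex sets}\hypertarget{sec:sets}{}

Our colourings may use up to \(n\) colours. One could ask for a bounded
number of colours, or equivalently for quantifiers over vertex sets. This
restriction can be imposed on one of the two primes if the other keeps its
frames.

\begin{namedproposition}[Vertex sets for the second prime]
For distinct primes \(p,q\), a formula of \(\LL_{p,q}^2\) in which \(M_q\)
binds only vertex sets defines a canonical copy of every graph.
\end{namedproposition}
\begin{proof}
In the formula of \citet[Section~5]{GT}, the quantifier \(M_q\) counts the
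labellings compatible with a frame, and these either all pass its test or
all fail. A frame is a forest of complete \(p\)-ary trees with leaf set
\(V\) and a cyclic order on the children of each node. A compatible
labelling amounts to a choice of a first child at every internal node.

Given such a choice, assign types in \(\mathbb Z/3\mathbb Z\). Roots have
type \(0\). A node of type \(t\) gives type \(t+1\) to its first child and
\(t+2\) to the others. For \(p=2\) the parent has the type missing from its
children. For \(p>2\) the first child has the only unrepeated type. In both
cases the types of the children determine the first child and the type of
the parent. A fixed point therefore recovers the labelling from the sets
\(S,S'\) of leaves of types \(0\) and \(1\).

Replace the quantifier over labellings by \(M_qS\,M_qS'\). Require that
the decoded relation be a compatible labelling that gives back \(S,S'\) and
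passes the original test. The successful pairs, if any, form one orbit of
the symmetry group of the frame, which is a \(p\)-group. The number of sets
\(S\) that occur and the number of sets \(S'\) for each are thus powers of
\(p\), and both quantifiers accept.
\end{proof}

We have not determined whether both primes can be restricted to vertex
sets. By \hyperlink{th:main}{the canonisation theorem}, ordinary counting
would be necessary. Our construction does not give such a formula even for
graphs with no nontrivial automorphism, because there the first Sylow
colouring already uses a different colour at every vertex.

\end{document}
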